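# A mean value formula for the MBO scheme, and a short proof of convergence to smooth mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swartz and Yip proved that, for a short time, the interfaces of the Merriman–Bence–Osher scheme stay embedded and converge to mean curvature flow in the Hausdorff and BV senses. We deduce their theorem from two elementary lemmas. First, an error of order $h$ forces the next interface to be smooth, with bounded curvature. Second, the next error is an average of the present error, up to $O(h^2)$. No comparison principle for the scheme is used. Two independent complements extend the result up to the first singular time and to kernels that change sign.

## 1. Statement and earlier work

Let $\Gamma_0\subset\mathbb R^{n+1}$, $n\ge1$, be a smooth compact embedded hypersurface bounding the compact region $\Omega_0$. Put
$$K(x)=(4\pi)^{-n/2}e^{-|x|^2/4},\qquad K_h(x)=h^{-n/2}K(x/\sqrt h).$$
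Since $K_h$ is $\sqrt{4\pi h}$ times the heat kernel of $\mathbb R^{n+1}$, the MBO scheme [MBO] with time step $h$ is
$$U_{k+1}=K_h*(\mathbf 1_{\Omega_k}-\tfrac12),\qquad \Omega_{k+1}=\{U_{k+1}\ge0\},\qquad \Gamma_{k+1}=\partial\Omega_{k+1}.$$

Let $M_t=\partial E_t$, $0\le t<T^*$, be the maximal smooth mean curvature flow $\partial_tX=\Delta_{M_t}X$ with $E_0=\Omega_0$. For $kh\le t<(k+1)h$, let $\Gamma^h(t)=\partial\Omega^h(t)$ be either $\Gamma_k$ or, as in [SY], the result of moving $\Gamma_k$ by mean curvature for time $t-kh$.

**Theorem 1.** *There are $T\in(0,T^*)$, $h_0>0$ and $C$, depending only on $\Gamma_0$, such that the following hold for $0<h\le h_0$.*

*(a) For $kh\le T$, $\Gamma_k$ is a smooth embedded hypersurface and a normal graph over $M_{kh}$. Its second fundamental form satisfies $|A|\le C$, and it has interior and exterior tangent balls of radius $1/C$ at every point.*

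*(b) For either interpolation and all $t\in[0,T]$,*
$$d_{\mathcal H}(\Gamma^h(t),M_t)+|\Omega^h(t)\triangle E_t|+\big|\mathcal H^n(\Gamma^h(t))-\mathcal H^n(M_t)\big|\le Ch .$$

*(c) The scheme converges in the BV sense. That is, $\mathbf 1_{\Omega^h(t)}\to\mathbf 1_{E_t}$ in $L^1(\mathbb R^{n+1}\times[0,T])$, and the limit lies in $L^\infty(0,T;BV)$. Moreover, with $N$ the outer normal, there is a bounded function $v$ such that*
$$\int_0^T\!\!\int_{M_t}(\operatorname{div}\zeta-N\cdot\nabla\zeta\,N)=-\int_0^T\!\!\int_{M_t}v\,\zeta\cdot N,$$
$$\int_0^T\!\!\int_{E_t}\partial_t\varphi+\int_{\Omega_0}\varphi(\cdot,0)=-\int_0^T\!\!\int_{M_t}v\,\varphi$$
*for all smooth vector fields $\zeta$ and all smooth $\varphi$ with $\varphi(\cdot,T)=0$.*

This contains the main theorem of Swartz and Yip [SY, Theorem 1], along with uniform curvature and ball bounds and convergence of areas. (Their definition of BV convergence prints $\varphi(\cdot,0)=0$. The initial term shows that $\varphi(\cdot,T)=0$ is meant.)

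### Earlier work

Evans [E] and Barles and Georgelin [BG] proved convergence to the viscosity solution. K. Ishii [I] obtained the optimal Hausdorff rate $O(h)$ for smooth flows, using techniques from Allen–Cahn asymptotics. These arguments rest on comparison principles. Laux and Otto [LO] proved BV convergence assuming convergence of the energies, and Fuchs and Laux [FL] verified that assumption for mean convex data.

For general smooth data, the reference for embeddedness and strong convergence remains [SY]; see for instance [KL]. That proof avoids comparison for the scheme by measuring each step against the flow started from the current numerical surface. It must therefore propagate a curvature bound with a loss of only $1+O(h)$ per step. This takes delicate second-derivative estimates for a Duhamel remainder, derivative estimates for the flow, and a nonlinear Gronwall inequality. A separate argument excludes self-intersection, and BV compactness identifies the limit.

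### What is new

We compare with one exact flow and propagate one number, the distance to it. Regularity is recovered afresh at each step (Lemma 1). Consistency and stability then come from a single mean value formula (Lemma 2). This replaces all the ingredients of [SY] just listed, and needs neither viscosity solutions nor barriers.

**The proof of Theorem 1 is complete at the end of Section 4.** Sections 5 and 6 prove two complements.

- Theorem 2 allows every $T<T^*$. This was left open in [SY], as was the identification of the limit with the classical flow.
- Theorem 3 allows kernels that change sign. The main proof uses the sign of the kernel once, through an $L^1$ norm being equal to $1$. Theorem 3 removes that use too, so the independence from positivity emphasized in [SY] is retained.

The Taylor expansion in Lemma 2 descends from the classical one-step consistency computation (see [E, FL]). Reducing convergence toward a smooth solution to linear stability goes back to Strang [S]. Section 6 freezes coefficients in the manner of John [J].

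### Results quoted

We use two textbook facts about the continuous flow [H; M, Chapters 1–2].

- **(F1)** A smooth compact embedded hypersurface has a unique smooth mean curvature flow on a maximal interval $[0,T^*)$, and the flow stays embedded.
- **(F2)** If $|A|\le\Lambda$ initially, the flow exists on $[0,1/(4\Lambda^2)]$ and satisfies $|A|^2\le2\Lambda^2$ there.

Fact (F2) is needed only for the interpolation used in [SY].

## 2. Notation

Fix $T_0\in(0,T^*)$. All times lie in $[0,T_0]$. Constants depend only on the kernel, on the flow over $[0,T_0]$, and on a parameter $L$ where one appears. The step $h$ is small in terms of the same data.

**The distance function.** Let $r(\cdot,t)$ be the signed distance to $M_t$, positive inside $E_t$, and write $r_k=r(\cdot,kh)$. The function $r$ is Lipschitz in $(x,t)$. By compactness there is $\rho>0$ such that $r$ is smooth on $\{|r|\le2\rho\}$, with $|\nabla r|=1$. At each time this tube is foliated by the segments normal to $M_t$.

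If $|r_k(x)|\le\rho$, then
$$|r_k(x')-r_k(x)-\nabla r_k(x)\cdot(x'-x)|\le C|x'-x|^2\quad\text{for all }x'\in\mathbb R^{n+1}. \tag{1}$$
This is Taylor's theorem for $|x'-x|\le\rho$, and the Lipschitz bound otherwise.

Motion by mean curvature says that $\partial_tr=\Delta r$ on $\{r=0\}$. Hence $\partial_tr-\Delta r=O(|r|)$ in the tube, and
$$r_{k+1}=r_k+h\Delta r_k+O(h|r_k|+h^2)\quad\text{where }|r_k|\le\rho. \tag{2}$$

We measure the error by
$$\varepsilon_k=\sup\{|r_k(x)|:x\in\Omega_k\triangle E_{kh}\},$$
with $\sup\emptyset=0$. Thus $\varepsilon_0=0$.

**The kernel.** Write points as $(y,z)\in\mathbb R^n\times\mathbb R$, and set
$$\kappa(y)=K(y,0),\qquad \kappa_h(y)=K_h(y,0),\qquad \Theta(s)=\int_0^s\!\!\int_{\mathbb R^n}K(y,z)\,dy\,dz .$$
So $\kappa_h$ is the heat kernel of $\mathbb R^n$, and $\Theta'(s)=e^{-s^2/4}$. Section 3 uses only the following properties.

**(K)** $K$ is a real radial Schwartz function with $\int\kappa=1$ and $\int y_1^2\kappa=2$. For some $c>0$, $\Theta(s)\ge c\min(s,1)$ for all $s\ge0$.

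In particular $\Theta$ is odd, $\Theta'(0)=1$ and $\Theta''(0)=0$.

Put $\omega_\tau(x)=\tau^{-n/2}(1+|x|/\sqrt\tau)^{-p}$. Estimates involving $\omega_\tau$ hold for every large $p$, with constants depending on $p$. Since $K$ is even in $z$,
$$|K_h(y,z)-\kappa_h(y)|\le C\frac{z^2}{h}\,\omega_h(y). \tag{3}$$
By scaling, $\int_{\mathbb R^n}|y|^a\omega_h(y)\,dy\le Ch^{a/2}$ for $a\geq 0$. Outside a fixed ball, kernel integrals are $O(h^\infty)$, meaning smaller than every power of $h$.

## 3. The two lemmas

**Lemma 1 (a small error gives regularity).** *Let $L\ge1$ and suppose $\varepsilon_{k-1}\le Lh$. Then $\Gamma_k$ is a smooth normal graph over $M_{kh}$, and*
$$\varepsilon_k=\max_{\Gamma_k}|r_k|=d_{\mathcal H}(\Gamma_k,M_{kh}).$$
*On $\Gamma_k$, with $\nu$ the inner unit normal,*
$$|r_k|\le Ch,\qquad|\nu-\nabla r_k|\le C\sqrt h,\qquad|A|\le C. \tag{4}$$

These conclusions hold trivially for $k=0$. No regularity of $\Omega_{k-1}$ is assumed, so the constants do not deteriorate from step to step.

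*Proof.* Since $|r_k-r_{k-1}|\le Ch$, we have $\mathbf 1_{\Omega_{k-1}}-\frac12=\frac12\operatorname{sgn}r_k$ wherever $|r_k|>Ch$. If $|r_k(x)|>\rho$, this function is constant on $B(x,\rho/2)$. Then $U_k(x)=\sqrt h\,\Theta(\infty)\operatorname{sgn}r_k(x)+O(h^\infty)$, which has the sign of $r_k(x)$.

Now fix $x$ with $|r_k(x)|\le\rho$, and let $\ell(x')=r_k(x)+\nabla r_k(x)\cdot(x'-x)$. By (1), $\mathbf 1_{\Omega_{k-1}}-\frac12=\frac12\operatorname{sgn}\ell$ outside
$$S=\{x':|\ell(x')|\le C(h+|x'-x|^2)\}.$$
For $j\ge1$, consider the shell $(j-1)\sqrt h\le|x'-x|<j\sqrt h$. Within it, $S$ lies in a slab of width $Cj^2h$, and so has volume at most $Cj^{n+2}h^{1+n/2}$. On the same shell, $|\nabla^iK_h(x-x')|\le Cj^{-n-4}h^{-(n+i)/2}$. Summing over $j$ gives
$$\int_S|\nabla^iK_h(x-x')|\,dx'\le Ch^{1-i/2},\qquad i=0,1,2.$$
Because $K_h*\frac12\operatorname{sgn}\ell=\sqrt h\,\Theta(\ell/\sqrt h)$, we obtain at $x$, with $s=r_k(x)/\sqrt h$,
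$$U_k=\sqrt h\,\Theta(s)+O(h),\qquad \nabla U_k=\Theta'(s)\nabla r_k+O(\sqrt h),\qquad |\nabla^2U_k|\le\frac{|\Theta''(s)|}{\sqrt h}+C .$$

By the first formula and (K), $U_k$ has the strict sign of $r_k$ wherever $|r_k|\ge C'h$, for a suitable $C'$. In the layer $|r_k|\le C'h$ we have $s=O(\sqrt h)$, so the other two formulas give
$$\nabla U_k=\nabla r_k+O(\sqrt h),\qquad|\nabla^2U_k|\le C.$$
Thus $U_k$ has exactly one zero on each normal segment, crosses it with positive derivative, and has no other zeros. The implicit function theorem gives the smooth normal graph. The set $\Omega_k\triangle E_{kh}$ is the region between this graph and $M_{kh}$, which gives the formula for $\varepsilon_k$. Finally, $\nu=\nabla U_k/|\nabla U_k|$ and $|A|\le|\nabla^2U_k|/|\nabla U_k|$. ∎

**Local coordinates.** Suppose $\Gamma_k$ satisfies the conclusions of Lemma 1, and let $x$ be any point with $r_k(x)=O(h)$. Take orthonormal coordinates $(y,z)$ with origin $x$ and vertical direction $\nabla r_k(x)$. By (1),
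$$|r_k(y,z)-z|\le|r_k(x)|+C(|y|^2+z^2).$$

Consider the cylinder $Z=\{|y|<\delta,\ |z|<\delta\}$, where $\delta>0$ is small and depends only on the flow. Its bottom lies outside $\Omega_k$ and its top lies inside. By (4), the vertical component of $\nu$ on $\Gamma_k\cap Z$ is at least $\frac12$. An upward vertical segment can therefore only enter $\Omega_k$, so it crosses $\Gamma_k$ exactly once. Hence $\Omega_k\cap Z=\{z\ge g(y)\}\cap Z$ for a smooth function $g$. The last display, after absorbing $Cg^2$, and (4) give
$$|g(y)|\le C(\varepsilon_k+|r_k(x)|+|y|^2),\qquad|\nabla g(y)|\le C(\sqrt h+|y|). \tag{5}$$
The first constant in (5) does not depend on $L$. In these coordinates, integrals in $y$ are taken over $|y|<\delta$.

**Lemma 2 (mean value formula).** *Suppose $\varepsilon_j\le h$ for all $j\le k$. Then for every $x\in\Gamma_{k+1}$, in the coordinates above,*
$$r_{k+1}(x)=\int\kappa_h(y)\,r_k(y,g(y))\,dy+O(h^2). \tag{6}$$

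*Proof.* Lemma 1, with $L=1$, applies to $\Gamma_k$ and $\Gamma_{k+1}$. So $r_k(x)=O(h)$, the coordinates are available, and $|g|\le C(h+|y|^2)$.

Since $K_h$ is even in $z$, the equation $U_{k+1}(x)=0$ reads
$$\int\!\!\int_0^{g(y)}K_h(y,z)\,dz\,dy=O(h^\infty). \tag{7}$$
By (3), it follows that
$$\Big|\int\kappa_h\,g\,dy\Big|\le \frac Ch\int\omega_h|g|^3\,dy+O(h^\infty)\le Ch^2 .$$

Since $|\nabla r_k|=1$, the function $\partial_zr_k$ attains its maximum value $1$ at the origin. Hence $\partial_z^2r_k(0)=0$ and $\partial_zr_k=1+O(|y|^2+z^2)$. Integrating in $z$,
$$r_k(y,g)=r_k(y,0)+g+O(|g||y|^2+|g|^3). \tag{8}$$

Expand $r_k(y,0)$ to third order, with remainder $O(|y|^4)$. The odd terms integrate to zero against $\kappa_h$. Using (K), $\partial_z^2r_k(0)=0$ and then (2), we get
$$\int\kappa_h(y)\,r_k(y,0)\,dy=r_k(x)+h\Delta r_k(x)+O(h^2)=r_{k+1}(x)+O(h|r_k(x)|+h^2). \tag{9}$$

Now integrate (8) against $\kappa_h$. The first term on the right gives $r_{k+1}(x)+O(h^2)$, and the other two give $O(h^2)$. ∎

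## 4. Proof of Theorem 1

**The induction.** The points $(y,g(y))$ lie on $\Gamma_k$, and $\|\kappa_h\|_{L^1}=1$. So Lemma 2 gives a constant $C_1$ such that
$$\varepsilon_{k+1}\le\varepsilon_k+C_1h^2\qquad\text{whenever }\varepsilon_0,\dots,\varepsilon_k\le h.$$
Set $T=\min(T_0,1/C_1)$. By induction,
$$\varepsilon_k\le C_1kh^2\le h\qquad\text{for all }kh\le T.$$

**Part (a).** Lemma 1 gives everything except the ball condition. For that, use the local coordinates at a point of $\Gamma_k$. In a cylinder of fixed size, $\Omega_k$ is the epigraph of a function with bounded first and second derivatives, by (4) and (5). It therefore has tangent balls of a fixed radius on both sides.

**Part (b).** At $t=kh$, the bounds on the Hausdorff distance and on the volume follow from $\varepsilon_k\le h$. For the area, consider the nearest point projection $x\mapsto x-r_k\nabla r_k$. It maps $\Gamma_k$ diffeomorphically onto $M_{kh}$, with differential $I-\nabla r_k\otimes\nabla r_k+O(h)$. By (4), its Jacobian is
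$$\nu\cdot\nabla r_k+O(h)=1-\tfrac12|\nu-\nabla r_k|^2+O(h)=1+O(h).$$
This proves (b) at the times $kh$.

By (F1), (F2) and $|A|\le C$, the flow from $\Gamma_k$ exists for time $h$, stays embedded and has bounded curvature. During one time step, both this flow and $M_t$ therefore move by $O(h)$, sweep out volume $O(h)$, and change their area by $O(h)$. So (b) holds for all $t\le T$ and for either interpolation.

**Part (c).** The $L^1$ convergence follows from (b). The limit is the smooth flow, whose perimeter is bounded. Let $v=-\operatorname{div}_{M_t}N$ be its outward normal velocity. The first identity is the divergence theorem on $M_t$. The second is the time integral of
$$\frac d{dt}\int_{E_t}\varphi=\int_{E_t}\partial_t\varphi+\int_{M_t}v\varphi .$$
This completes the proof. ∎

## 5. First complement: up to the singular time

**Theorem 2.** *Theorem 1 holds for every $T\in(0,T^*)$, with $h_0$ and $C$ depending also on $T$.*

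*Proof.* Take $T_0=T$. By the arguments for (a)–(c), it suffices to find $L$ such that $\varepsilon_k\le Lh$ for all small $h$ and all $kh\le T$. We repeat Lemma 2, keeping its constant independent of $L$.

Suppose $\varepsilon_j\le Lh$ for $j\le k$, and put $b=h+\varepsilon_k+\varepsilon_{k+1}$. By Lemma 1, $b\le C(L)h$. So $b^2/h$ is as small as we wish once $h\le h_0(L)$. *In the rest of this proof, only $h_0$ depends on $L$.*

Let $x\in\Gamma_{k+1}$. Then $|r_k(x)|\le Cb$, and $|g|\le C(b+|y|^2)$ by (5). Formulas (7)–(9) hold with the same constants, since their derivations did not use the size of $g$. Put
$$F(s)=\int_0^se^{-z^2/(4h)}dz,\qquad q(y)=r_{k+1}(x)-r_k(y,0).$$
By (1), $|q|\le C(h+|y|^2)$.

Formula (7) says that $\int\kappa_hF(g)=O(h^\infty)$. Formula (9) and the bound $|F(q)-q|\le|q|^3/h$ give $\int\kappa_hF(q)=O(hb)$. Subtracting,
$$\int\kappa_h\,w\,(g-q)\,dy=O(hb),\qquad w=\int_0^1F'\big(q+s(g-q)\big)\,ds\in(0,1].$$
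Since $w\ge1-(g^2+q^2)/(4h)$, we have $\int\kappa_hw\ge1-Cb^2/h\ge\frac12$.

By (8), $g-q$ equals $r_k(y,g)-r_{k+1}(x)$ up to an error whose absolute value has $\kappa_h$-integral $O(hb+b^3)=O(hb)$. Therefore
$$r_{k+1}(x)=\frac{\int\kappa_h\,w\,r_k(y,g)\,dy}{\int\kappa_h\,w\,dy}+O(hb).$$
It follows that
$$\varepsilon_{k+1}\le\varepsilon_k+C_2h\,(h+\varepsilon_k+\varepsilon_{k+1}),$$
with $C_2$ independent of $L$. For $C_2h\le\frac12$ this implies $h+\varepsilon_{k+1}\le(1+4C_2h)(h+\varepsilon_k)$. Choose $L=e^{4C_2T}$. Induction then gives $h+\varepsilon_k\le e^{4C_2kh}h\le Lh$. ∎

## 6. Second complement: kernels that change sign

Write $\hat\kappa(\xi)=\int_{\mathbb R^n}\kappa(y)e^{-i\xi\cdot y}dy$.

**Theorem 3.** *Let $K$ be any kernel satisfying (K) and $|\hat\kappa(\xi)|<1$ for $\xi\ne0$. Then Theorem 1 holds for the scheme with kernel $K$, with $T$, $h_0$ and $C$ depending also on $K$.*

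The Gaussian qualifies. So does $K=\frac32G_2-\frac12G_4$, where $G_a(x)=(4\pi a)^{-n/2}e^{-|x|^2/(4a)}$, although this kernel is negative for large $|x|$. Its moment conditions are immediate, and $\hat\kappa=\frac32e^{-2|\xi|^2}-\frac12e^{-4|\xi|^2}$ lies in $(0,1)$ for $\xi\neq0$. The function $\Theta'(s)=\frac32e^{-s^2/8}-\frac12e^{-s^2/16}$ changes sign once on $(0,\infty)$ and has positive integral there, which gives the lower bound on $\Theta$.

*Proof.* Only the induction in Section 4 needs replacing. Suppose $1\le k\le T_0/h$ and $\varepsilon_j\le h$ for all $j<k$. We show that
$$\varepsilon_k\le C_3h\sqrt{kh}. \tag{10}$$
The induction then closes with $T=\min(T_0,C_3^{-2})$. The method is to test (6) against the convolution powers of $\kappa_h$.

**Step 1: a symmetric form of (6).** In the local coordinates, (3) and (5) give
$$K_h(y,g)\sqrt{1+|\nabla g|^2}=\kappa_h(y)+O(h\,\omega_h(y)). \tag{11}$$
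Hence, for $j<k$ and $x'\in\Gamma_{j+1}$, Lemma 2 becomes
$$r_{j+1}(x')=\int_{\Gamma_j}K_h(x-x')\,r_j(x)\,d\mathcal H^n(x)+O(h^2). \tag{12}$$
The local graphs also show that $\Gamma_j$ has area at most $Cs^n$ in any ball of radius $s$. So $\int_{\Gamma_j}\omega_\tau\,d\mathcal H^n\le C$ for every $\tau>0$ and any choice of origin.

**Step 2: test functions.** The functions $\sigma_m(y)=m^{n/2}\kappa^{*m}(\sqrt m\,y)$, $m\ge1$, form a bounded set in Schwartz space.

To see this, note that $\hat\kappa=1-|\xi|^2+O(|\xi|^4)$. Together with the hypothesis and the decay of $\hat\kappa$, this gives $|\hat\kappa|\le(1+c|\xi|^2)^{-1}$ for some $c>0$. Differentiate $\hat\sigma_m(\xi)=\hat\kappa(\xi/\sqrt m)^m$, using $|\nabla\hat\kappa(\xi)|\le C|\xi|$ and the boundedness of the higher derivatives. For $m\ge2|\alpha|$ this yields
$$|\partial^\alpha\hat\sigma_m(\xi)|\le C_\alpha(1+|\xi|)^{|\alpha|}(1+c|\xi|^2/m)^{-m/2}.$$
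The last factor decreases in $m$. Each Schwartz seminorm is therefore bounded for large $m$, and the finitely many remaining $\sigma_m$ are Schwartz functions.

Place the origin at an arbitrary point of $\Gamma_k$, with vertical direction $e=\nabla r_{k-1}(0)$. For $1\le m\le k$ and $\tau=mh$, define
$$\psi_m(y,z)=\kappa_h^{*m}(y)\,e^{-z^2/\tau}=\tau^{-n/2}\sigma_m(y/\sqrt\tau)\,e^{-z^2/\tau}.$$
Then $|\nabla^i\psi_m|\le C\tau^{-i/2}\omega_\tau$ on $\mathbb R^{n+1}$ for $i=0,1,2$.

**Step 3: one step for the test functions.** Let $1\le m<k$, $\tau=mh$, $j=k-m-1$ and $x=(y,z)\in\Gamma_j$. We claim that
$$\int_{\Gamma_{j+1}}K_h(x-x')\,\psi_m(x')\,d\mathcal H^n(x')=\psi_{m+1}(x)+O\big(h\tau^{-1/2}\omega_\tau(x)\big). \tag{13}$$

Let $e'=\nabla r_{j+1}(x)$. Since $\nabla r$ is Lipschitz near the flow, there is a rotation $R$ with $Re=e'$ and $\|R-I\|=|e'-e|\le C(|x|+\tau)$. In the cylinder centred at $x$, the surface $\Gamma_{j+1}$ consists of the points $x+R\eta+g(\eta)e'$. Here $\eta\in e^\perp$, $|\eta|<\delta$ and $|g(\eta)|\le C(h+|\eta|^2)$.

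Tails are negligible in (13), because $x$ stays in a bounded set and so $\omega_\tau(x)$ exceeds a fixed power of $h$. Also, since $\tau\ge h$,
$$\omega_\tau(x+a)\le C\,\omega_\tau(x)\,(1+|\eta|/\sqrt h)^p\qquad\text{for }|a|\le C(h+|\eta|).$$
In each integral below, the last factor is absorbed by the rapid decay of the kernel in $\eta$. By (11), the left side of (13) thus equals
$$\int\kappa_h(\eta)\,\psi_m\big(x+R\eta+g(\eta)e'\big)\,d\eta+O(h\,\omega_\tau(x)).$$

Deleting $g(\eta)e'$ costs $O(h\tau^{-1/2}\omega_\tau(x))$, by the bound on $\nabla\psi_m$. To replace $R\eta$ by $\eta$, write
$$\psi_m(x+R\eta)-\psi_m(x+\eta)=\nabla\psi_m(x)\cdot(R-I)\eta+O\Big(\|R-I\|\,|\eta|^2\sup_{B(x,|\eta|)}|\nabla^2\psi_m|\Big).$$
The linear term is odd and integrates to zero. The remainder costs $O(h(|x|+\tau)\tau^{-1}\omega_\tau(x))$. Since $p$ is arbitrary, powers of $|x|/\sqrt\tau$ can be absorbed into $\omega_\tau$, so this is again $O(h\tau^{-1/2}\omega_\tau(x))$.

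What remains, up to a tail, is
$$\int_{e^\perp}\kappa_h(\eta)\,\psi_m(x+\eta)\,d\eta=\psi_{m+1}(x)\exp\Big(-\frac{hz^2}{\tau(\tau+h)}\Big).$$
Since $|r_{k-1}(x)|+|r_{k-1}(0)|\le C\tau$, formula (1) gives $|z|\le C(\tau+|x|^2)$. The last expression is therefore $\psi_{m+1}(x)+O(h\,\omega_\tau(x))$. As $\tau\le T_0$, this proves (13).

**Step 4: summation.** Put $I_m=\int_{\Gamma_{k-m}}\psi_m\,r_{k-m}\,d\mathcal H^n$. Then $I_k=0$, because $r_0=0$ on $\Gamma_0$. Formula (11) also holds with $\psi_1$ in place of $K_h$, so Lemma 2 gives $I_1=r_k(0)+O(h^2)$.

For $m<k$, insert (12) into $I_m$, apply Fubini's theorem, and use (13) together with $|r_j|\le h$ on $\Gamma_j$. This gives $|I_m-I_{m+1}|\le Ch^2(mh)^{-1/2}$. Hence
$$|r_k(0)|\le Ch^2+C\sum_{m=1}^{k-1}\frac{h^2}{\sqrt{mh}}\le C_3h\sqrt{kh}.$$
The origin was an arbitrary point of $\Gamma_k$, so (10) follows. ∎
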